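\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Closability for energy dominant measures]{A short proof of the closability theorem in the vector analysis for Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vector analysis of Hinz, R\"ockner and Teplyaev rests on the fact that a regular symmetric Dirichlet form stays closable when its reference measure is replaced by an energy dominant one. We derive this theorem from one elementary inequality. The proof uses neither potential theory nor the Beurling--Deny decomposition, treats local and non-local forms alike, and needs no irreducibility or transience. We also prove the accompanying results on the direct integral of $1$-forms and on the closability of the gradient in $L_p$.
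\tableofcontents
\end{abstract}
\maketitle

\section{Introduction and setup}\label{S:Intro}

This note deals with the first order calculus that Hinz, R\"ockner and Teplyaev \cite{HRT} attach to a regular Dirichlet form. On many fractals the energy measures have no densities with respect to the given reference measure $\mu$, and one passes to a measure $m$ that dominates all of them. Three results then set up the calculus. The $1$-forms of Cipriani and Sauvageot \cite{CS03} are the square integrable sections of a field of Hilbert spaces, \cite[Theorem 2.1]{HRT}. The form is closable on $L_2(X,m)$, \cite[Theorem 5.1]{HRT}. The gradient is closable on $L_p(X,m)$, \cite[Theorem 6.1]{HRT}, which provides Sobolev spaces in which the classical theory of monotone equations can be used. The first result is close to the definitions and the third depends on the second. The difficulty lies in the second, which we regard as the main theorem. Our purpose is to give a simpler proof of it.

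In \cite{HRT} the form is assumed to be irreducible or transient. The measure $m$ is decomposed with respect to capacity, \cite{FST}, its smooth part is shown to have full quasi-support with the help of \cite{FLJ,KN91}, and closability is then taken from the theory of time changes, \cite{FLJ}; see also \cite{RW} for the transient case. Hinz and Teplyaev \cite{HT} removed the extra assumption and gave a proof without capacities, the simplest earlier one we know of. It starts from the Beurling--Deny decomposition, proves uniform integrability for the energy densities of a Cauchy sequence and tightness for its jump parts, and passes to a truncated subsequence. After a cut-off it estimates the local, jump and killing parts separately. Hinz \cite{H16} extended this method to sup-norm-closable forms. He notes that in the locally compact case the result also follows from statements of Mokobodzki \cite{Mo95}, which are not completely proved there.

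The proof below replaces all these steps by the identity
\[
u=v+\varepsilon^{-1}v\,|u|,\qquad v=\frac{\varepsilon u}{\varepsilon+|u|}.
\]
The first summand is uniformly small. The second is a product, and the mutual energy of a product and a function $h$ can be read off from the definition of energy measures. The resulting bound for $\mathcal{E}(u,h)$, Lemma \ref{L:key}, involves only the energy measure of $h$. Since $h$ stays fixed while $u$ runs through a sequence, bounded convergence is enough to pass to the limit.

Several ingredients come from earlier work. Splitting off a uniformly small part is an idea of \cite{HT}. The product formula is applied to a single function that vanishes almost everywhere in the proof of \cite[Lemma 5.1]{HRT}, which is attributed there to a referee. Lower semicontinuity under $\mu$-a.e.\ convergence is due to Schmuland \cite{Schmu}, and our use of truncation, resolvents and semicontinuity follows the pattern known from that case, cf.\ Schmidt \cite[Theorem 1.59]{Schmi}. Our contribution is Lemma \ref{L:key} and the observation that it is all one needs.

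The setup is that of \cite{HRT}. Let $X$ be a locally compact separable metric space, $\mu$ a nonnegative Radon measure of full support, and $(\mathcal{E},\mathcal{F})$ a regular symmetric Dirichlet form on $L_2(X,\mu)$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L_2(X,\mu)$ and $C_0(X)$ for the continuous functions of compact support, and we put $\mathcal{C}:=\mathcal{F}\cap C_0(X)$. Diagonal values of bilinear maps are abbreviated as in $\mathcal{E}(f)=\mathcal{E}(f,f)$. From the theory of Dirichlet forms we use the following textbook facts.

\begin{enumerate}
\item[(F1)] If $u\in\mathcal{C}$ and $\phi:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz with $\phi(0)=0$, then $\phi(u)\in\mathcal{C}$ and $\mathcal{E}(\phi(u))\leq\mathcal{E}(u)$. The space $\mathcal{C}$ is an algebra. For $K$ compact and $G\supset K$ open it contains a \emph{cut-off function} $0\leq\varphi\leq 1$ that equals $1$ on $K$ and $0$ outside $G$. See \cite[Section 1.4]{FOT94}.
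\item[(F2)] Let $(G_\alpha)_{\alpha>0}$ be the resolvent and $P_\alpha:=\alpha G_\alpha$. The operator $P_\alpha$ is symmetric, maps $L_2(X,\mu)$ into $\mathcal{F}$, preserves positivity and does not increase the $L_\infty$-norm. For $f,g\in\mathcal{F}$,
\[
\mathcal{E}(P_\alpha f,g)=\alpha\langle f-P_\alpha f,g\rangle\quad\text{and}\quad\lim_{\alpha\to\infty}\mathcal{E}(f-P_\alpha f)=0.
\]
See \cite[Lemma 1.3.3 and Theorem 1.4.1]{FOT94}.
\item[(F3)] For $g,h\in\mathcal{C}$ the \emph{energy measure} $\Gamma(g,h)$ is the finite signed Radon measure determined by
\begin{equation}\label{E:Gamma}
2\int_X f\,d\Gamma(g,h)=\mathcal{E}(fg,h)+\mathcal{E}(fh,g)-\mathcal{E}(gh,f),\quad f\in\mathcal{C}.
\end{equation}
It is symmetric and bilinear, $\Gamma(g)\geq 0$, and $\Gamma(g)(X)\leq\mathcal{E}(g)$. See \cite[Section 3.2]{FOT94}, where $2\Gamma(g)$ is denoted by $\mu_{\langle g\rangle}$.
\item[(F4)] The closure of a closable Markovian form is Markovian. If the form is local and its domain is a uniformly dense subalgebra of $C_0(X)$ with cut-off functions, then the closure is local. See \cite[Theorems 3.1.1 and 3.1.2]{FOT94}.
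\end{enumerate}
Here a form is \emph{local} if it vanishes on pairs of functions with disjoint compact supports. Fact (F4) serves only to describe the closure once its existence is known.

Adding (\ref{E:Gamma}) to the same equation with $f$ and $g$ exchanged gives the product formula
\begin{equation}\label{E:product}
\mathcal{E}(fg,h)=\int_X f\,d\Gamma(g,h)+\int_X g\,d\Gamma(f,h),\quad f,g,h\in\mathcal{C}.
\end{equation}
For $g,h\in\mathcal{C}$ and $f$ in the space $\mathcal{B}_b(X)$ of bounded Borel functions we also have
\begin{equation}\label{E:CS}
\Big|\int_X f\,d\Gamma(g,h)\Big|\leq\mathcal{E}(g)^{1/2}\,\|f\|_{L_2(X,\Gamma(h))}.
\end{equation}
Indeed, $|\Gamma(g,h)(A)|\leq\Gamma(g)(A)^{1/2}\Gamma(h)(A)^{1/2}$ for each Borel set $A$ by (F3). The Cauchy--Schwarz inequality for sums gives (\ref{E:CS}) for simple $f$, and uniform approximation gives the rest.

Throughout, $m$ is a second measure, subject to the following condition.

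\begin{assumption}\label{A:dominant}
The measure $m$ is a nonnegative Radon measure of full support and is \emph{energy dominant}, that is, $\Gamma(f)\ll m$ for all $f\in\mathcal{C}$.
\end{assumption}

Section \ref{S:clos} contains the whole proof of the main theorem. The other two results are proved in Sections \ref{S:forms} and \ref{S:Sobo}. No statement of \cite{HRT} is used.

\section{Change of measure and closability}\label{S:clos}

The following is \cite[Theorem 5.1]{HRT}, freed from irreducibility and transience as in \cite{HT}. Both $\mu$ and $m$ may be infinite, and $m$ may charge sets of zero capacity.

\begin{theorem}\label{T:main}
The form $(\mathcal{E},\mathcal{C})$ is closable on $L_2(X,m)$. Its closure $(\mathcal{E},\mathcal{F}^{(m)})$ is a regular symmetric Dirichlet form, which is local if and only if $(\mathcal{E},\mathcal{F})$ is.
\end{theorem}

\begin{remark}
In \cite[Theorem 5.1]{HRT} the closure is called local without a corresponding hypothesis. This has to be read as above: the form $(u(0)-u(1))^2$ on $X=\{0,1\}$ is irreducible, and no choice of $m$ makes it local.
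\end{remark}

The theorem will follow from a version of Fatou's lemma in which $m$ does not appear.

\begin{proposition}\label{P:Fatou}
If $u,u_n\in\mathcal{C}$ and $\lim_n u_n=u$ $\Gamma(u)$-a.e., then $\mathcal{E}(u)\leq\liminf_n\mathcal{E}(u_n)$.
\end{proposition}

The proposition in turn rests on the inequality announced in the introduction.

\begin{lemma}\label{L:key}
For all $u,h\in\mathcal{C}$ and $\alpha,\varepsilon>0$,
\[
|\mathcal{E}(u,h)|\leq 2\alpha\varepsilon\,\|h\|_{L_1(X,\mu)}+\mathcal{E}(u)^{1/2}\Big(\mathcal{E}(h-P_\alpha h)^{1/2}+\frac{2}{\varepsilon}\,\|u\|_{L_2(X,\Gamma(h))}\Big).
\]
\end{lemma}

\begin{proof}
Put $v:=\varepsilon u/(\varepsilon+|u|)$ and $w:=|u|$, so that
\[
u=v+\varepsilon^{-1}vw.
\]
The maps $t\mapsto\varepsilon t/(\varepsilon+|t|)$ and $t\mapsto|t|$ are $1$-Lipschitz and vanish at $0$. Hence $v$ and $w$ belong to $\mathcal{C}$, have modulus at most $|u|$ and have energy at most $\mathcal{E}(u)$. By (\ref{E:product}) and (\ref{E:CS}),
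\[
|\mathcal{E}(vw,h)|=\Big|\int_X v\,d\Gamma(w,h)+\int_X w\,d\Gamma(v,h)\Big|\leq 2\,\mathcal{E}(u)^{1/2}\,\|u\|_{L_2(X,\Gamma(h))}.
\]
By (F2) and because $|v|\leq\varepsilon$,
\begin{align*}
|\mathcal{E}(v,h)|&=\big|\alpha\langle h,v-P_\alpha v\rangle+\mathcal{E}(v,h-P_\alpha h)\big|\\
&\leq 2\alpha\varepsilon\,\|h\|_{L_1(X,\mu)}+\mathcal{E}(u)^{1/2}\,\mathcal{E}(h-P_\alpha h)^{1/2}.
\end{align*}
Divide the first estimate by $\varepsilon$ and add the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Fatou}]
We may suppose that the lower limit is finite and, after passing to a subsequence, that it is a limit. Truncating $u_n$ at $\pm\sup_X|u|$ keeps the convergence and does not increase the energy, so we may also suppose that $|u_n|\leq\sup_X|u|$. Then $M:=\sup_n\mathcal{E}(u-u_n)^{1/2}$ is finite, and $\|u-u_n\|_{L_2(X,\Gamma(u))}\to 0$ by bounded convergence. Lemma \ref{L:key}, applied to the pair $(u-u_n,u)$, gives
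\[
\limsup_n|\mathcal{E}(u-u_n,u)|\leq 2\alpha\varepsilon\,\|u\|_{L_1(X,\mu)}+M\,\mathcal{E}(u-P_\alpha u)^{1/2}.
\]
Letting $\varepsilon\to0$ and then $\alpha\to\infty$ shows that the left side is zero. Therefore
\[
\mathcal{E}(u)=\lim_n\mathcal{E}(u_n,u)\leq\mathcal{E}(u)^{1/2}\liminf_n\mathcal{E}(u_n)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $m$ is Radon and has full support, $\mathcal{C}$ is a subspace of $L_2(X,m)$. Let $(u_n)_n\subset\mathcal{C}$ be $\mathcal{E}$-Cauchy and tend to zero in $L_2(X,m)$. Some subsequence $(u_{n_j})_j$ tends to zero $m$-a.e. For fixed $k$ we then have $\lim_j(u_k-u_{n_j})=u_k$ $\Gamma(u_k)$-a.e.\ by Assumption \ref{A:dominant}, and Proposition \ref{P:Fatou} yields
\[
\mathcal{E}(u_k)\leq\liminf_j\mathcal{E}(u_k-u_{n_j}).
\]
The right side tends to zero as $k\to\infty$. This proves closability.

Every function in $C_0(X)$ is a uniform limit of functions in $\mathcal{C}$, and multiplication by a cut-off function keeps their supports in a fixed compact set. So $\mathcal{C}$ is dense in $L_2(X,m)$. By (F1) and (F4) the closure is a Dirichlet form, and it is regular because $\mathcal{C}$ is a core. Finally, both $(\mathcal{E},\mathcal{F})$ and $(\mathcal{E},\mathcal{F}^{(m)})$ are closures of $(\mathcal{E},\mathcal{C})$, so by (F4) each of them is local exactly when $(\mathcal{E},\mathcal{C})$ is.
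\end{proof}

\section{The space $\mathcal{H}$ and its fibers}\label{S:forms}

We turn to \cite[Theorem 2.1]{HRT}. Here we claim no new idea. The argument is that of Eberle \cite{Eb99} and \cite{HRT}, shortened by working with one family of fibers instead of two.

On $\mathcal{C}\otimes\mathcal{B}_b(X)$ consider the symmetric bilinear form given by
\begin{equation}\label{E:H}
\langle a\otimes b,a'\otimes b'\rangle_{\mathcal{H}}:=\int_X bb'\,d\Gamma(a,a').
\end{equation}
It is nonnegative definite, as the proof below shows. Factoring out its kernel and completing gives the Hilbert space $\mathcal{H}$ of \emph{$1$-forms}. The \emph{gradient} of $f\in\mathcal{C}$ is $\partial f:=f\otimes\mathbf{1}$.

Let $\mathcal{A}$ be the span of a countable $\mathcal{E}$-dense subset of $\mathcal{C}$, which exists because $\mathcal{F}$ is separable. Choose a basis $(f_i)_i$ of $\mathcal{A}$ and real valued Borel densities $\gamma_{ij}=\gamma_{ji}$ of $\Gamma(f_i,f_j)$ with respect to $m$. For each finitely supported rational sequence $(\lambda_i)_i$ the function $\sum_{i,j}\lambda_i\lambda_j\gamma_{ij}$ is a density of $\Gamma(\sum_i\lambda_if_i)$, so it is nonnegative outside a Borel null set. Redefine all $\gamma_{ij}$ as zero on the union of these countably many sets. Then $\Gamma_x(f_i,f_j):=\gamma_{ij}(x)$ defines a nonnegative definite form $\Gamma_x$ on $\mathcal{A}$ for every $x\in X$. Let $\mathcal{H}_x$ be the completion of $\mathcal{A}/\ker\Gamma_x$, and let $[a]_x$ be the class of $a\in\mathcal{A}$.

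A section $\xi=(\xi_x)_{x\in X}$ is called \emph{measurable} if $x\mapsto\langle\xi_x,[f_i]_x\rangle_{\mathcal{H}_x}$ is measurable for all $i$. The countably many sections $x\mapsto[f_i]_x$ are total in each fiber and have measurable scalar products. Any such family defines a measurable field of Hilbert spaces in this way, and the $m$-classes of square integrable measurable sections form a Hilbert space, the direct integral $\int_X^\oplus\mathcal{H}_x\,m(dx)$. See \cite[Section IV.8]{Tak}.

\begin{remark}
In \cite{HRT} the fiber $\mathcal{H}_x$ is built from $\mathcal{A}\otimes\mathcal{B}_b(X)$ and the form $b(x)b'(x)\Gamma_x(a,a')$. That form is the pull-back of $\Gamma_x$ under the surjection $a\otimes b\mapsto b(x)a$, so the fibers are the same.
\end{remark}

\begin{theorem}\label{T:fibers}
The formula $U(a\otimes b)_x:=b(x)[a]_x$, where $a\in\mathcal{A}$ and $b\in\mathcal{B}_b(X)$, determines an isometric isomorphism $U$ from $\mathcal{H}$ onto $\int_X^\oplus\mathcal{H}_x\,m(dx)$. For each $f\in\mathcal{C}$ the function $x\mapsto\|(U\partial f)_x\|_{\mathcal{H}_x}^2$ is a density of $\Gamma(f)$ with respect to $m$.
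\end{theorem}

\begin{proof}
For $\omega=\sum_ia_i\otimes b_i\in\mathcal{A}\otimes\mathcal{B}_b(X)$ we have
\[
\int_X\|(U\omega)_x\|_{\mathcal{H}_x}^2\,m(dx)=\sum_{i,j}\int_Xb_ib_j\,d\Gamma(a_i,a_j)=\langle\omega,\omega\rangle_{\mathcal{H}}.
\]
By (\ref{E:CS}) the modulus of (\ref{E:H}) is at most $\sup_X|bb'|\,\mathcal{E}(a)^{1/2}\mathcal{E}(a')^{1/2}$. Hence nonnegativity extends to $\mathcal{C}\otimes\mathcal{B}_b(X)$, the space $\mathcal{A}\otimes\mathcal{B}_b(X)$ is dense in $\mathcal{H}$, and $U$ extends to an isometry on $\mathcal{H}$. Suppose $\xi$ is orthogonal to its range. Then each of the integrable functions $x\mapsto\langle\xi_x,[f_i]_x\rangle_{\mathcal{H}_x}$ integrates to zero against all $b\in\mathcal{B}_b(X)$, so it vanishes $m$-a.e. Thus $\xi=0$, and $U$ is onto.

For a Borel set $A$ the equality $\Gamma(f)(A)=\int_A\|(U\partial f)_x\|_{\mathcal{H}_x}^2\,m(dx)$ holds for $f\in\mathcal{A}$ by construction. The square roots of both sides are seminorms on $\mathcal{C}$ bounded by $\mathcal{E}(f)^{1/2}$, so it holds for all $f\in\mathcal{C}$.
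\end{proof}

From now on we identify $\mathcal{H}$ with the direct integral.

\section{Gradients and Sobolev spaces}\label{S:Sobo}

For $2\leq p<\infty$ let $L_p(X,m,(\mathcal{H}_x)_x)$ be the space of $m$-classes of measurable sections $\xi$ for which $x\mapsto\|\xi_x\|_{\mathcal{H}_x}$ lies in $L_p(X,m)$, normed by the $L_p$-norm of that function. By Theorem \ref{T:fibers} the functions in $\mathcal{C}$ whose gradient belongs to this space form the vector space
\[
\mathcal{D}_p:=\Big\{f\in\mathcal{C}:\frac{d\Gamma(f)}{dm}\in L_{p/2}(X,m)\Big\}.
\]
Every core $\mathcal{C}_p$ as in \cite[Assumption 6.1]{HRT} is a subspace of $\mathcal{D}_p$. The next result therefore contains \cite[Theorem 6.1]{HRT}, and it does without the density conditions assumed there.

\begin{theorem}\label{T:Lp}
Let $p=2$, or let $2<p<\infty$ and $m(X)<\infty$. Then the restriction of $\partial$ to any subspace of $\mathcal{D}_p$ is closable as an operator from $L_p(X,m)$ to $L_p(X,m,(\mathcal{H}_x)_x)$.
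\end{theorem}

We need the familiar comparison between the energy and the norm of the gradient. It is usually read off from the Beurling--Deny formula, so we give a direct argument.

\begin{lemma}\label{L:compare}
For $u\in\mathcal{C}$ we have $\frac12\mathcal{E}(u)\leq\|\partial u\|_{\mathcal{H}}^2\leq\mathcal{E}(u)$.
\end{lemma}

\begin{proof}
Since $\|\partial u\|_{\mathcal{H}}^2=\Gamma(u)(X)$, the upper bound is part of (F3). Let $\varphi\in\mathcal{C}$ be a cut-off function equal to $1$ on $\supp u$. Then $t^2\varphi-2tu+u^2\geq0$ for all $t\in\mathbb{R}$. Hence, outside a single $\mu$-null set,
\[
t^2P_\alpha\varphi(x)-2tP_\alpha u(x)+P_\alpha(u^2)(x)\geq0
\]
for all rational $t$, and so for all real $t$. Take $t=u(x)$, multiply by $\varphi(x)$ and integrate. By the symmetry of $P_\alpha$ this gives $\langle P_\alpha u,u\rangle\leq\langle P_\alpha\varphi,u^2\rangle$, or equivalently
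\[
\alpha\langle\varphi-P_\alpha\varphi,u^2\rangle\leq\alpha\langle u-P_\alpha u,u\rangle.
\]
Letting $\alpha\to\infty$ we obtain $\mathcal{E}(\varphi,u^2)\leq\mathcal{E}(u)$ from (F2). Now (\ref{E:Gamma}) shows
\[
2\,\Gamma(u)(X)\geq2\int_X\varphi\,d\Gamma(u)=2\,\mathcal{E}(u)-\mathcal{E}(u^2,\varphi)\geq\mathcal{E}(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
Let $(u_n)_n\subset\mathcal{D}_p$ tend to zero in $L_p(X,m)$, and let $\partial u_n$ tend to $\xi$ in $L_p(X,m,(\mathcal{H}_x)_x)$. Under either hypothesis both limits also hold with $2$ in place of $p$. By Lemma \ref{L:compare} the sequence $(u_n)_n$ is $\mathcal{E}$-Cauchy, and Theorem \ref{T:main} gives $\|\partial u_n\|_{\mathcal{H}}^2\leq\mathcal{E}(u_n)\to0$. Hence $\xi=0$.
\end{proof}

\begin{remark}
The domain of the closure of $(\partial,\mathcal{C}_p)$ is the Sobolev space $H_0^{1,p}(X,m)$ of \cite{HRT}. Theorem \ref{T:Lp} supplies the closability assumed in \cite[Section 8]{HRT}, for every regular Dirichlet form and every finite $m$ as in Assumption \ref{A:dominant}. The results on PDE and SPDE in that paper are obtained from classical fixed point and monotonicity theorems, and we do not revisit that step.
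\end{remark}

\end{document}
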